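\documentclass{article}

\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareTextSymbolDefault{\CYRD}{T2A}
\newcommand{\De}{\text{\CYRD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\tikzset{over/.style={preaction={draw=white,line width=4pt}}}
\newcommand{\sg}[2]{\draw (#1,#2-1) to[out=0,in=180] (#1+1,#2);
  \draw[over] (#1,#2) to[out=0,in=180] (#1+1,#2-1);}
\newcommand{\sginv}[2]{\draw (#1,#2) to[out=0,in=180] (#1+1,#2-1);
  \draw[over] (#1,#2-1) to[out=0,in=180] (#1+1,#2);}
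\newcommand{\ee}[2]{\draw (#1,#2) to[out=0,in=0] (#1,#2-1);
  \draw (#1+1,#2) to[out=180,in=180] (#1+1,#2-1);}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of invariance for the $A_\infty$-extension\\ of Bar-Natan multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mej\'ia-G\'omez proved that the matrix multifactorization $\M(D)$ of a tangle diagram, defined over $\Z[G]$, is a tangle invariant up to $1$-homotopy equivalence. This implies the invariance of the twisted complex $\De^\infty(T)$ of Kotelskiy, Watson and Zibrowius. We give a short proof of the same theorem from two elementary lemmas, one on mapping cones and one on eliminating a variable. The second Reidemeister move comes down to one matrix entry, and the third follows from the second because a saddle map generates an infinite cyclic group of morphisms. No perturbation lemma is used and no higher differential is computed.
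\end{abstract}

\section{Introduction}

Bar-Natan's version of Khovanov homology \cite{bn} assigns to a tangle a complex of crossingless diagrams and cobordisms. For a pointed $4$-ended tangle $T$, this amounts to a complex $\De(T)$ over a quiver algebra $\mathcal B$ and, over a field, to a multicurve on a punctured sphere \cite{kwz}. To restrict the curves that can occur, Kotelskiy, Watson and Zibrowius \cite{kwzmutation} extend $\De(T)$ to a twisted complex $\De^\infty(D)$ over an $A_\infty$-algebra $\mathcal B^\infty_{ds}$. The extension is built from a diagram $D$ of $T$, by way of a filtered matrix factorization $\M(D)$ of Khovanov--Rozansky type \cite{krfacto}, called a \emph{matrix multifactorization}.

It is not enough to know that the complex underlying $\M(D)$ is an invariant, since the equivalences must also respect the higher terms of the differential. Ballinger \cite{bal} established this stronger invariance in the case $G=0$. Mej\'ia-G\'omez \cite[Theorem 6.1]{mg} established it over $\Z[G]$, which is the case needed for $\De^\infty$. Our purpose is to give a simpler proof of the latter result, for any number of ends and with all gradings.

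\begin{theorem*}
Up to $1$-homotopy equivalence, the matrix multifactorization $\M(D)$ depends only on the oriented tangle presented by the decorated diagram $D$ and on its boundary data.
\end{theorem*}

\begin{corollary*}
Over any field, the $1$-homotopy type of $\De^\infty(D)$ depends only on the pointed oriented $4$-ended tangle presented by $D$.
\end{corollary*}

The proofs in \cite{bal} and \cite{mg} simplify the cube of resolutions one vertex at a time, transfer the differential with the homological perturbation lemma, and then identify the result. For this last step, Ballinger develops a calculation of morphism spaces between planar diagrams and a procedure for adjusting higher differentials. Mej\'ia-G\'omez uses explicit deformation retracts, which for the third Reidemeister move must be followed through eight resolutions and the arrows of length two between them.

We never transfer a differential. Each crossing is treated as a mapping cone, and variables are eliminated from a whole multifactorization at once. One lemma about a kink then gives the first move and reduces the second to the evaluation of one integer. By the second move, attaching a crossing is an equivalence of categories. It follows that the two sides of the third move are cones on two generators of the same infinite cyclic group, so they are equivalent. The price is that we do not obtain the explicit formulas of \cite{mg}.

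The ingredients have precedents. Elimination of a variable is due to Khovanov and Rozansky \cite[Theorem 2.2]{krvirtual}, and we use the same homotopy, division with remainder, as \cite[Section 4]{mg}. Variables attached to regions appear in \cite{bal}, as does the use of rank one morphism groups to identify maps. Our argument for changing arcs is that of \cite[Section 6]{mg}. Bar-Natan writes the sides of the third move as cones \cite[Section 4.3]{bn}, and he uses the invertibility of a crossing to control automorphisms in his treatment of movie moves \cite[Section 8]{bn}. For Rouquier complexes, Elias and Hogancamp \cite{eh} argue in the direction opposite to ours, from the braid relation to a homotopy commutative square. What is added here is the observation that these ideas can be combined directly in the $1$-homotopy category, where they make any analysis of higher differentials unnecessary. The proof of the theorem relies on no outside result other than Reidemeister's theorem and basic homological algebra.

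\medskip
\noindent\textbf{Structure of this paper.} Section~\ref{sec:mf} contains the two algebraic lemmas. Section~\ref{sec:diagrams} recalls $\M(D)$ and writes its crossings as cones. Section~\ref{sec:inv} proves invariance.

\section{Matrix multifactorizations}\label{sec:mf}

Modules carry a quantum grading $q$, a homological grading $h$ and a $\Z/2$-grading $\hslash$. Degrees are written multiplicatively. Ground rings are polynomial rings over $\Z$ with variables in degree $q^{-2}$.

\begin{definition}
A \emph{matrix multifactorization} over $R$ with potential $W\in R$ is a graded free $R$-module $M$, bounded in $h$, with an endomorphism $d=\sum_{i\geq0}d_i$ such that $d_i$ has degree $q^{3(i-1)}h^i\hslash$ and $d^2=W$.

An $R$-linear map $f$ between multifactorizations with the same potential has \emph{type} $n$ if it is a sum of components of degrees $q^{3j}h^{n+j}\hslash^n$ with $j\geq0$. We then write $\delta f=df-(-1)^nfd$. A \emph{$0$-homomorphism} is a map $f$ of type $0$ with $\delta f=0$. Two $0$-homomorphisms are \emph{$1$-homotopic} if their difference is $\delta\kappa$ for some $\kappa$ of type $-1$.
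\end{definition}

The $1$-homotopy classes of $0$-homomorphisms form the morphism groups $[M,N]$ of an additive category $\K(R,W)$. Its isomorphisms are the \emph{$1$-homotopy equivalences} of \cite{bal,mg}. We call them simply \emph{equivalences} and denote them by $\simeq$, keeping $\cong$ for degree-preserving isomorphisms of multifactorizations.

A monomial in $q,h,\hslash$ in front of $M$ shifts the degrees and leaves $d$ unchanged. Tensor products follow the Koszul sign rule for $\hslash$. Up to $\cong$, they are symmetric and commute with shifts. Equivalences are preserved by tensor products, by base change, and by restriction of scalars from $R[u]$ to $R$.

\subsection{Mapping cones}

The \emph{cone} of a $0$-homomorphism $f:M\to N$ is the multifactorization
\[
\Cone(f)=M\oplus h\hslash N,\qquad d=\begin{pmatrix}d_M&0\\ f&-d_N\end{pmatrix}.
\]
We have $\Cone(f)\otimes L=\Cone(f\otimes 1)$. Also $\Cone(\id_M)\simeq0$, by the $1$-homotopy $(m,m')\mapsto(m',0)$.

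\begin{lemma}\label{lem:cone}
Let $f:M\to N$ and $f':M'\to N'$ be $0$-homomorphisms. Suppose that $\varphi:M\to M'$ and $\psi:N\to N'$ are equivalences and that $f'\varphi-\psi f=\delta\kappa$ with $\kappa$ of type $-1$. Then
\[
\Phi=\begin{pmatrix}\varphi&0\\ \kappa&\psi\end{pmatrix}:\Cone(f)\longrightarrow\Cone(f')
\]
is an equivalence.
\end{lemma}

\begin{proof}
The equation for $\kappa$ says that $\Phi$ is a $0$-homomorphism. For any $L$, let $\mathcal H^n(L,M)$ be the group of maps $g:L\to M$ of type $n$ for which $\delta g$ has type $n+1$. (This is Deligne's d\'ecalage \cite{deligne}.) These groups form a complex under $\delta$, with zeroth cohomology $[L,M]$. By the Leibniz rule, $1$-homotopic maps induce homotopic maps of such complexes.

A map $L\to\Cone(f)$ of type $n$ is a pair $(g,g')$ of maps to $M$ and $N$ of types $n$ and $n-1$, and $\delta(g,g')=(\delta g,fg-\delta g')$. Since $fg$ has type $n$, we obtain an exact sequence of complexes
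\[
0\to\mathcal H^\bullet(L,N)[-1]\to\mathcal H^\bullet(L,\Cone(f))\to\mathcal H^\bullet(L,M)\to0 .
\]
Composition with $\Phi$ maps it to the corresponding sequence for $f'$, acting by $\psi$ and $\varphi$ on the outer terms. By the five lemma, $[L,\Cone(f)]\to[L,\Cone(f')]$ is bijective for every $L$. Hence $\Phi$ is invertible in $\K(R,W)$.
\end{proof}

\subsection{Koszul matrix factorizations}

Let $f$ and $g$ be forms, one linear and the other quadratic. The \emph{Koszul factorization} $K(f,g)$ has basis $\{1,\vartheta\}$ and differential
\[
d\vartheta=f\cdot 1,\qquad d1=g\vartheta .
\]
The generator $1$ has degree zero. The generator $\vartheta$ has degree $q\hslash$ if $f$ is the linear form, and $q^{-1}\hslash$ otherwise. Negating $\vartheta$ gives $K(f,g)\cong K(-f,-g)$.

\begin{lemma}[Elimination]\label{lem:elim}
Suppose that $f\in R[u]$ has positive degree and leading coefficient $\pm1$ as a polynomial in $u$. Let $M$ be a multifactorization over $R[u]$ such that the potential of $K(f,g)\otimes M=M\oplus\vartheta M$ lies in $R$. Then
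\[
\pi:K(f,g)\otimes M\longrightarrow M/fM,\qquad m+\vartheta m'\longmapsto[m],
\]
is an equivalence over $R$, natural in $M$. Given a homogeneous $R[u]$-basis of $M$, there is an inverse equivalence $\iota$ with $\iota[m]\in m+\vartheta M$ for each basis element $m$.
\end{lemma}

\begin{proof}
We have $dm=d_Mm+\vartheta gm$ and $d(\vartheta m)=fm-\vartheta d_Mm$, so $\pi$ is a $0$-homomorphism. Division by $f$ in the given basis yields $M=M'\oplus fM$, where the free $R$-module $M'$ of remainders contains the basis. Define an $R$-linear map $\kappa$ of degree $q^3\hslash$ by $\kappa(fm)=\vartheta m$ and $\kappa(M'\oplus\vartheta M)=0$. The formulas for $d$ show that $d\kappa+\kappa d$ is the identity on $\ker\pi=fM\oplus\vartheta M$. It commutes with $d$ because $d^2\in R$. Therefore $1-d\kappa-\kappa d=\iota\pi$ for a $0$-homomorphism $\iota$. From $\pi\kappa=0$ we get $\pi\iota\pi=\pi$, so $\pi\iota=1$. Finally, $\iota[m]=m-\kappa dm$ for $m\in M'$.
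\end{proof}

\section{The multifactorization of a tangle diagram}\label{sec:diagrams}

\subsection{Decorated diagrams}

We recall the construction in the conventions of \cite[Sections 4 and 5]{mg}. A \emph{decorated diagram} is an oriented tangle diagram $D$ in a disk, with a checkerboard coloring and a finite set $A$ of disjoint directed arcs. The arcs meet $D$ exactly in their endpoints, away from the crossings, and $D\cup A$ must be connected. We refer to crossings and arcs together as \emph{vertices}, and these are ordered. One end of $D$ may be distinguished. The \emph{boundary data} are the ends, the coloring of the boundary circle, and the distinguished end if there is one.

The vertices cut $D$ into \emph{edges}, each with a variable $x_e$. A \emph{frame} at a vertex is a way of drawing it with its four edges pointing northwest, southwest, southeast and northeast. We call their variables $x_0,x_1,x_2,x_3$, in this order; see Figure~\ref{fig:local}. The \emph{edge ring} $R_D$ is the quotient of $\Z[G,x_e]$ by the relations $x_0-x_1+x_2-x_3=0$, one for each vertex. The \emph{boundary ring} $R^\partial\subseteq R_D$ is generated by $G$ and the variables at the ends. The variable of a distinguished end is set to zero. This is a base change and preserves equivalences, so in the proof of the theorem we may and do assume that no end is distinguished.

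\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,thick,baseline=0]
\draw (-1,1) .. controls (-.3,.3) and (-.3,-.3) .. (-1,-1);
\draw (1,1) .. controls (.3,.3) and (.3,-.3) .. (1,-1);
\draw[dotted,->] (-.47,0)--(.47,0);
\node at (-1.3,1.1) {$x_0$}; \node at (-1.3,-1.1) {$x_1$};
\node at (1.35,-1.1) {$x_2$}; \node at (1.35,1.1) {$x_3$};
\node at (-1,0) {$a$}; \node at (1,0) {$b$};
\node at (0,.7) {$r$}; \node at (0,-.7) {$s$};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[thick,baseline=0.5cm]
\sginv{0}{1}
\draw (1,1) arc (90:-90:0.5);
\node at (0,.5) {$a$}; \node at (1.05,.5) {$u$};
\node at (2.1,.5) {$r=s$};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[thick,baseline=0.5cm]
\sginv{0}{1}\sg{1}{1}
\node at (0,.5) {$a$}; \node at (1,.5) {$u$}; \node at (2,.5) {$b$};
\node at (1,1.3) {$r$}; \node at (1,-.3) {$s$};
\end{tikzpicture}
\caption{Edges and regions at a framed vertex, at a kink, and at a bigon.}
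\label{fig:local}
\end{figure}

Given a frame, let $\epsilon=1$ if the left and right sides are shaded and $\epsilon=-1$ otherwise, and put
\[
x=\epsilon(x_0-x_1),\qquad y=\epsilon(x_0-x_3),\qquad z=\epsilon(x_1+x_3+G).
\]
Let $C(x,y,z)$ be the module $K(x,yz)\oplus qhK(-y,-xz)$, with basis $1,\vartheta,1',\vartheta'$ and differential
\begin{equation}\label{eq:C}
d\vartheta=x\cdot1+1',\qquad d1=yz\,\vartheta+z\,\vartheta',\qquad d\vartheta'=-y\cdot1',\qquad d1'=-xz\,\vartheta'.
\end{equation}

\begin{definition}\label{def:M}
Frame each arc so that it points to the right, and each crossing so that both strands point upward. Then $\M(D)$ is the tensor product over $R_D$ of a factor $K(x,yz)$ for each arc, a factor $q\hslash\,C(x,y,z)$ for each positive crossing, and a factor $q^{-2}h^{-1}\hslash\,C(-y,-x,z)$ for each negative crossing. It is regarded as a multifactorization over $R^\partial$.
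\end{definition}

The potential of a vertex is $xyz=\epsilon\sum_i(-1)^i(\frac13x_i^3+\frac G2x_i^2)$. An edge is counted positively here exactly when it leaves the vertex with its shaded side on the left. Thus the terms of an edge joining two vertices cancel, and the potential of $\M(D)$ is an element of $R^\partial$ determined by the boundary data.

Let $\br D$ be the same tensor product without the shifts in front of $C$. If $D$ has $n_+$ positive and $n_-$ negative crossings, then
\begin{equation}\label{eq:normalization}
\M(D)\cong(q\hslash)^{n_+}(q^{-2}h^{-1}\hslash)^{n_-}\br D .
\end{equation}
Negating $\vartheta$ and $1'$, or negating $\vartheta'$, in \eqref{eq:C} shows that $C$ is unchanged up to $\cong$ when two of its arguments change sign. A quarter turn of the frame replaces $(x,y,z)$ by $(-y,x,-z)$. Recall that the $0$-resolution of a crossing is its oriented resolution exactly when the crossing is positive. It follows that, \emph{in any frame}, a crossing contributes $C(x,y,z)$ to $\br D$ if its $0$-resolution has vertical strands, and $C(y,x,z)$ if its $0$-resolution has horizontal strands. Up to $\cong$, then, $\br D$ does not depend on the orientation of the strands. Nor does it depend on the directions of the arcs or on the order of the vertices.

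\subsection{Crossings as cones}

A \emph{region} is a component of the complement of $D\cup A$. Label one boundary region by $0$, and label the others by elements of $R_D$ so that each $x_e$ is the label on the shaded side of $e$ minus the label on the unshaded side. The defining relations of $R_D$ say exactly that this is consistent around each vertex, and so it is consistent on the disk. Conversely, any labels give edge variables satisfying the relations. Hence $R_D$ is the polynomial ring on $G$ and the labels of the remaining regions. As $D\cup A$ is connected, distinct boundary intervals lie in distinct regions, and $R^\partial$ is the polynomial subring on $G$ and the boundary labels.

At a framed vertex, let $a,b,r,s$ be the labels on the left, right, top and bottom. For either coloring,
\[
x=s-r,\qquad y=y_{ab}:=a-b,\qquad z=z_{ab}:=a+b-r-s+\epsilon G .
\]
Put $I_{ab}=K(y,xz)$ and $B_{ab}=K(yz,x)$. There are $0$-homomorphisms
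\begin{align*}
\mu&:B_{ab}\to I_{ab}, & 1&\mapsto1, & \vartheta&\mapsto z\vartheta,\\
\Delta&:I_{ab}\to q^2B_{ab}, & 1&\mapsto z\cdot 1, & \vartheta&\mapsto\vartheta,
\end{align*}
and we set $X_{ab}=\Cone(\mu)$ and $Y_{ab}=\Cone(\Delta)$. Exchanging the two generators identifies $K(x,yz)$ with $q\hslash B_{ab}$. Comparing with \eqref{eq:C}, we find that the factors of $\br D$ are, up to $\cong$, as follows.
\[
\begin{array}{l|l}
\text{vertical arc} & I_{ab}\\
\text{horizontal arc} & q\hslash\,B_{ab}\\
\text{crossing with vertical $0$-resolution} & q\hslash\,X_{ab}\\
\text{crossing with horizontal $0$-resolution} & Y_{ab}
\end{array}
\]
Nothing below depends on the value of $\epsilon$, so both colorings are treated together.

\section{Invariance}\label{sec:inv}

\begin{theorem}\label{thm:main}
If two decorated diagrams $D$ and $D'$ present the same oriented tangle and have the same boundary data, then $\M(D)\simeq\M(D')$ over $R^\partial$.
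\end{theorem}

For four ends, one of them distinguished, the twisted complex $\De^\infty(D)$ over a field $\mathbf k$ is defined as follows; see \cite{kwzmutation} and \cite[Section 5]{mg}. Fix the standard boundary coloring, and let $\mathcal A$ be the dg-category on the factorizations of the two crossingless matchings. One chooses a deformation retract $\M'(D)\simeq\M(D)$ that is a bifiltered twisted complex over $\mathcal A$. Then $\De^\infty(D)$ is the image of $\M'(D)\otimes\mathbf k$ under a fixed unital $A_\infty$-functor $\mathcal F:\mathcal A\otimes\mathbf k\to\mathcal B^\infty_{ds}\otimes\mathbf k$, whose component $\mathcal F_n$ has quantum degree $3(n-1)$. The passage from the theorem to its corollary is formal, and is the same as in \cite{mg}.

\begin{corollary}
Up to $1$-homotopy equivalence, $\De^\infty(D)$ depends only on the pointed oriented tangle presented by $D$.
\end{corollary}

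\begin{proof}
For any choices, Theorem~\ref{thm:main} gives $\M'(D)\simeq\M(D)\simeq\M(D')\simeq\M'(D')$. The $A_\infty$-functor that $\mathcal F$ induces on twisted complexes is obtained by inserting twisted differentials into the $\mathcal F_n$. Each insertion raises $h$, so this functor preserves the lower bounds on the $h$-degrees of homomorphisms and homotopies. It therefore preserves $1$-homotopy equivalences.
\end{proof}

We prove the theorem by comparing brackets, first under changes of arcs and then under the three Reidemeister moves.

\subsection{Arcs and locality}

\begin{proposition}\label{prop:arcs}
Up to equivalence, $\br D$ does not depend on the set of arcs.
\end{proposition}

\begin{proof}
Suppose first that deleting an arc $\alpha$ leaves a connected decorated diagram $D'$. Then $\alpha$ lies on a cycle of $D\cup A$, so it separates two distinct regions, one of which misses the boundary. Call the label of that region $u$, and the other label $a$. We have $R_D=R_{D'}[u]$, and $\alpha$ contributes the factor $I_{au}=K(a-u,xz)$. Lemma~\ref{lem:elim} deletes this factor and sets $u=a$ in the others, which gives $\br D\simeq\br{D'}$.

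It remains to join any two arc systems $A$ and $A'$ by such deletions and their inverses. Put them in general position by an isotopy, and induct on the number of intersection points. If there are none, pass through $A\cup A'$. Otherwise, follow an arc of $A'$ that meets $A$ from one endpoint to its first intersection $p$ with an arc $\alpha\in A$, and call this segment $\beta$. Add to $A$ two arcs, each running parallel to one half of $\alpha\setminus p$ and then parallel to $\beta$. They connect the edges at the two ends of $\alpha$, so $\alpha$ can now be deleted. This removes the intersection $p$ and lowers the count by one.
\end{proof}

Now suppose that two diagrams differ only in a smaller disk, where we have chosen arcs making them into connected decorated diagrams $L$ and $L'$. By the proposition, we may complete these choices using the same arcs outside the disk. The two brackets are then $\br L\otimes N$ and $\br{L'}\otimes N$, with tensor products over the boundary ring of the small disk. Here $N$ is the product of the outside factors, over the ring generated by $G$ and the labels of the regions not contained in the small disk. So any equivalence between shifts of $\br L$ and $\br{L'}$ extends to the whole diagrams, and the moves can be checked locally.

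\subsection{The first two Reidemeister moves}

Consider a framed vertex whose right-hand label is a variable $u$ and whose other labels $a,r,s$ lie in a ring $R$ containing $G$. Write $y=y_{au}$, $z=z_{au}$ and $Q=R[u]/(yz)$. Since $y$ and $z$ are linear in $u$ with leading coefficients $\pm1$,
\begin{equation}\label{eq:Q}
Q=R\oplus Ry=R\oplus Rz .
\end{equation}

\begin{lemma}\label{lem:kink}
Let $M$ be a multifactorization over $R[u]$ such that the potential of $M\otimes I_{au}$ lies in $R$. Suppose that $M/yzM=M_0\otimes_RQ$ for a multifactorization $M_0$ over $R$. Then, over $R$,
\[
M\otimes X_{au}\simeq q^{-2}M_0,\qquad M\otimes Y_{au}\simeq q^2h\hslash\,M_0 .
\]
The first equivalence $\rho$ sends $m\otimes1$, where $1\in B_{au}$, to the coefficient of $y$ in $[m]\in M_0\oplus M_0y$. It vanishes on the summands given by the other three generators of $X_{au}$.
\end{lemma}

\begin{proof}
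By Lemma~\ref{lem:elim}, the projections $M\otimes B_{au}\to M_0\otimes Q$ and $M\otimes I_{au}\to M/yM=M_0$ are equivalences. They intertwine $\mu$ with reduction modulo $y$, and $\Delta$ with multiplication by $z$. Lemma~\ref{lem:cone}, with $\kappa=0$, and \eqref{eq:Q} give
\begin{align*}
M\otimes X_{au}&\simeq\Cone(M_0\otimes Q\to M_0)\cong\Cone(\id_{M_0})\oplus M_0y,\\
M\otimes Y_{au}&\simeq\Cone(M_0\xrightarrow{\,z\,}q^2M_0\otimes Q)\cong\Cone(\id_{M_0})\oplus q^2h\hslash\,M_0 .
\end{align*}
Now project away from $\Cone(\id_{M_0})$.
\end{proof}

\begin{proposition}[R1]\label{prop:R1}
If $D'$ is obtained from $D$ by removing a kink, then $\br D\simeq q^{-1}\hslash\br{D'}$ if the kink is positive, and $\br D\simeq q^2h\hslash\br{D'}$ if it is negative.
\end{proposition}

\begin{proof}
Place the loop on the right, as in Figure~\ref{fig:local}, so that $x=0$. The oriented resolution is the vertical one. The bracket of the kink is therefore $q\hslash X_{au}$ in the positive case and $Y_{au}$ in the negative case, while the bracket of a plain strand is the boundary ring $R$. Apply Lemma~\ref{lem:kink} with $M=R[u]$ and $M_0=R$.
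\end{proof}

\begin{proposition}[R2]\label{prop:R2}
With the labels of the bigon in Figure~\ref{fig:local}, there are equivalences over its boundary ring $R$
\begin{equation}\label{eq:R2}
Y_{ub}\otimes X_{au}\simeq h\hslash\,I_{ab}\simeq X_{ub}\otimes Y_{au}.
\end{equation}
Consequently, if $D'$ is obtained from $D$ by a second Reidemeister move removing two crossings, then $\br D\simeq qh\br{D'}$.
\end{proposition}

\begin{proof}
A half turn exchanges the two equivalences, so we prove the first. Its left side is the cone of
\[
\Delta\otimes1:I_{ub}\otimes X_{au}\longrightarrow q^2B_{ub}\otimes X_{au}.
\]
Lemma~\ref{lem:elim}, with $f=u-b$, gives an equivalence $\iota$ from $X_{ab}$ to the source. The identity
\[
y_{au}z_{au}+y_{ub}z_{ub}=y_{ab}z_{ab}
\]
shows that Lemma~\ref{lem:kink} applies to $M=B_{ub}$ and $M_0=B_{ab}$, and this gives an equivalence $\rho$ from the target to $B_{ab}$. By Lemma~\ref{lem:cone}, it suffices to find the cone of
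\[
g=\rho(\Delta\otimes1)\iota:\ X_{ab}=B_{ab}\oplus h\hslash I_{ab}\longrightarrow B_{ab}.
\]
As $g$ cannot lower $h$, it vanishes on $h\hslash I_{ab}$. For degree reasons it multiplies the generators $1$ and $\vartheta$ of $B_{ab}$ by integers. These integers are equal, because $g$ commutes with $d$ and $x\neq0$. To find their value, note that $\iota(1)=1\otimes1+\vartheta\otimes m$ for some $m\in X_{au}$. Hence
\[
g(1)=\rho(z_{ub}\cdot1\otimes1)+\rho(\vartheta\otimes m).
\]
The second term lies in $R\vartheta$. The first is $-1$, since $z_{ub}=z_{ab}-y_{au}$. So $g=(-\id,0)$, and
\[
\Cone(g)=\Cone\bigl((\mu,-\id):B_{ab}\to I_{ab}\oplus B_{ab}\bigr)\cong h\hslash I_{ab}\oplus\Cone(\id_{B_{ab}}),
\]
by the automorphism $(v,w)\mapsto(v+\mu w,-w)$ of $I_{ab}\oplus B_{ab}$. This proves \eqref{eq:R2}. The bracket of the bigon is $q\hslash\,Y_{ub}\otimes X_{au}$, and that of two horizontal strands joined by an arc is $I_{ab}$. This gives the last assertion.
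\end{proof}

\subsection{The third Reidemeister move}

Consider diagrams on three horizontal strands, numbered from the top, and write them as words read from left to right. Between strands $i$ and $i+1$, let $\sigma_i$ be the crossing with horizontal $0$-resolution, let $e_i$ be its other resolution with a horizontal arc, and let $\tau_i$ be a vertical arc joining the two strands. Fix a boundary coloring, label the top region by $0$, and let $\K=\K(R^\partial,W)$ be the category containing the brackets of these diagrams.

\begin{lemma}\label{lem:invertible}
The operations $\br D\mapsto\br{D\sigma_i}$ and $\br D\mapsto\br{\sigma_iD}$ extend to additive self-equivalences of $\K$ that commute with shifts and cones.
\end{lemma}

\begin{proof}
By a half turn, it suffices to treat the first operation. Write $R^\partial=R_0[a]$, where $a$ labels the right-hand boundary region between strands $i$ and $i+1$, and $R_0$ is generated by $G$ and the other boundary labels. For $Z\in\{I,X,Y\}$, put
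\[
F_Z(M)=Z_{ab}\otimes_{R_0[a]}M,
\]
where $Z_{ab}$ is taken over $R_0[a,b]$. The terms of the potential that come from the two glued edges cancel, so $F_Z(M)$ is a multifactorization over $R_0[b]\cong R^\partial$ with potential $W$. Thus $F_Z$ is an additive endofunctor of $\K$ that commutes with shifts and cones, and $F_Y\br D\cong\br{D\sigma_i}$. Eliminating $a$ by Lemma~\ref{lem:elim} shows that $F_I$ is naturally isomorphic to the identity. By \eqref{eq:R2}, both $F_YF_X$ and $F_XF_Y$ are naturally isomorphic to $h\hslash F_I$. Hence $F_Y$ is an equivalence of categories.
\end{proof}

Let $P=\br{\tau_2\tau_1}$, $N_1=q\hslash\br{\tau_2e_1}$ and $N_2=q\hslash\br{e_2\tau_1}$. Applying $\Delta$ at $\tau_i$ defines a saddle map $f_i:P\to N_i$, and
\[
\Cone(f_1)\cong\br{\tau_2\sigma_1},\qquad\Cone(f_2)\cong\br{\sigma_2\tau_1}.
\]

\begin{lemma}\label{lem:saddle}
The group $[P,N_i]$ is infinite cyclic, generated by $f_i$.
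\end{lemma}

\begin{proof}
A half turn exchanges the two cases, so let $i=1$. Then
\[
P=K(y,xz)\otimes K(y',x'z'),\qquad N_1=q^2K(yz,x)\otimes K(y',x'z'),
\]
where primes now refer to $\tau_2$. All regions meet the boundary. If $a_j$ and $b_j$ label the regions to the left and right of $\tau_j$, then $y=a_1-b_1$, $y'=a_2-b_2$ and $x=b_2$.

Both $P$ and $N_1$ lie in degree $h^0$, so $[P,N_1]$ is the homology in degree $q^0\hslash^0$ of the complex $\Hom_{R^\partial}(P,N_1)\cong P^\vee\otimes N_1$. The dual of $K(f,g)$ is a shift of $K(f,-g)$, in which $\vartheta^*$ plays the role of $1$ and $-1^*$ that of $\vartheta$. Eliminating $a_1$ and $a_2$ by Lemma~\ref{lem:elim} therefore shows that evaluation on $\vartheta\vartheta'$ identifies $[P,N_1]$ with the homology in degree $q^2\hslash^0$ of
\[
N_1/(y,y')N_1=q^2K(0,x)\otimes K(0,x'z').
\]
The generators $1,\vartheta,\vartheta',\vartheta\vartheta'$ of this complex have degrees $q^2,q\hslash,q^3\hslash,q^2$. There is nothing in degree $q^5\hslash$, so there are no boundaries in degree $q^2\hslash^0$. The chains in that degree are $\Z\cdot 1\oplus\Z\cdot\vartheta\vartheta'$, with $d1=x\vartheta+x'z'\vartheta'\neq0$ and $d(\vartheta\vartheta')=0$. The homology is thus $\Z\cdot\vartheta\vartheta'$, and $f_1(\vartheta\vartheta')=\vartheta\vartheta'$.
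\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.8,yscale=0.6,thick]
\sg{0}{2}\draw (0,0)--(1,0);
\sg{1}{1}\draw (1,2)--(2,2);
\ee{2}{2}\draw (2,0)--(3,0);
\node at (1.5,-.8) {$\sigma_1\sigma_2e_1$};
\draw[->,thin] (3.6,1)--node[above]{\small R2}(4.9,1);
\begin{scope}[shift={(5.5,0)}]
\ee{0}{1}\draw (0,2)--(1,2);
\ee{1}{2}\draw (1,0)--(2,0);
\node at (1,-.8) {$e_2e_1$};
\end{scope}
\draw[<-,thin] (8.1,1)--node[above]{\small R2}(9.4,1);
\begin{scope}[shift={(10,0)}]
\ee{0}{1}\draw (0,2)--(1,2);
\sg{1}{2}\draw (1,0)--(2,0);
\sg{2}{1}\draw (2,2)--(3,2);
\node at (1.5,-.8) {$e_2\sigma_1\sigma_2$};
\end{scope}
\end{tikzpicture}
\caption{The targets of the two saddle maps in the third move, with arcs omitted.}
\label{fig:R3}
\end{figure}

\begin{proposition}[R3]\label{prop:R3}
We have $\br{\sigma_1\sigma_2\sigma_1}\simeq\br{\sigma_2\sigma_1\sigma_2}$.
\end{proposition}

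\begin{proof}
Let $F_1$ and $F_2$ be the self-equivalences of $\K$, given by Lemma~\ref{lem:invertible}, that attach $\sigma_1\sigma_2$ on the left and on the right, respectively. After deleting an arc by Proposition~\ref{prop:arcs},
\[
\Cone(F_1f_1)\simeq\br{\sigma_1\sigma_2\sigma_1},\qquad\Cone(F_2f_2)\simeq\br{\sigma_2\sigma_1\sigma_2}.
\]
The same proposition shows that both sources $F_iP$ are equivalent to $\br{\sigma_1\sigma_2}$. Together with Proposition~\ref{prop:R2}, it shows that both targets $F_iN_i$ are equivalent to $q^2h\hslash\br{e_2e_1}$; see Figure~\ref{fig:R3}. Choose any equivalences $\varphi:F_1P\to F_2P$ and $\psi:F_1N_1\to F_2N_2$.

Since $F_i$ is fully faithful, Lemma~\ref{lem:saddle} implies that $F_if_i$ generates $[F_iP,F_iN_i]\cong\Z$. So $\psi\circ F_1f_1$ and $F_2f_2\circ\varphi$ both generate $[F_1P,F_2N_2]\cong\Z$. After replacing $\psi$ by $-\psi$ if necessary, they are $1$-homotopic, and Lemma~\ref{lem:cone} identifies the two cones.
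\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Reidemeister's theorem, the underlying diagrams are related by planar isotopies and the three unoriented moves, with the orientation carried along. Every third move can be rotated into the form $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or its mirror image. The mirror image is the relation between the inverse words, so it follows from that form and second moves. Changes of arcs are covered by Proposition~\ref{prop:arcs}.

It remains to compare the shifts in Propositions~\ref{prop:R1}, \ref{prop:R2} and \ref{prop:R3} with \eqref{eq:normalization}. A positive kink contributes $q\hslash\cdot q^{-1}\hslash=1$, and a negative kink contributes $q^{-2}h^{-1}\hslash\cdot q^2h\hslash=1$. For any orientation, the two crossings of a second move have opposite signs, so they contribute $q\hslash\cdot q^{-2}h^{-1}\hslash\cdot qh=1$. A third move preserves $n_+$ and $n_-$. Hence $\M(D)\simeq\M(D')$.
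\end{proof}

\end{document}
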